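\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{How long a finite two-level reservoir behaves as a bath of oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reservoir of $N$ two-level systems is compared with the bath of oscillators behind the Langevin equation, using the Feynman--Vernon theory to all orders in the coupling. For a suitable reservoir, the reduced states at time $t$ differ in trace norm by $O(t^{5/2}/N)$. This holds for every system with a bounded coupling operator, under arbitrary driving, and down to zero temperature. We also show that no choice of couplings, bounded splittings and non-inverted populations does better. Of order $t^{5/2}/\varepsilon$ two-level systems are therefore necessary and sufficient for accuracy $\varepsilon$, and the two descriptions separate at times of order $N^{2/5}$.
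\end{abstract}

\maketitle

A particle in a thermal environment is commonly described by the Langevin equation
\begin{equation}
m_0\ddot x+\eta\dot x+V'(x)=B(t),
\end{equation}
where the random force $B$ has zero mean. Its quantum counterpart is obtained by coupling the particle to a bath of oscillators \cite{FV,CL}, which then enters only through the correlation of the force. We set $\hbar=1$, take the cut-off as the unit of frequency, and write this correlation as
\begin{equation}
C(s)=\mean{B(s)B(0)}=\int_0^1 J(\omega)\Big[\cos\omega s-i\tanh\frac{\beta\omega}{2}\,\sin\omega s\Big]d\omega .
\label{corr}
\end{equation}
The spectral function of the oscillators is thus $J(\omega)\tanh(\beta\omega/2)$. A friction constant $\eta$ corresponds to
\begin{equation}
J(\omega)=\frac{\eta}{\pi}\,\omega\coth\frac{\beta\omega}{2}\,f(\omega),
\label{ohm}
\end{equation}
where $f\ge0$ is a cut-off function with $f(0)=1$.

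Caldeira, Castro Neto and Oliveira de Carvalho \cite{CCO} replaced the oscillators by two-level systems, which we also call spins:
\begin{equation}
{\cal H}={\cal H}_S-X\sum_{k=1}^N g_k\sigma_{xk}+\sum_{k=1}^N\frac{\omega_k}{2}\sigma_{zk}.
\label{ham}
\end{equation}
To second order in the $g_k$ they found (\ref{corr}) with $J=\sum_k g_k^2\delta(\omega-\omega_k)$. They concluded that Langevin behaviour calls for a spectral function of the form (\ref{ohm}). Makri \cite{Makri} showed by a cumulant expansion that the Gaussian description becomes exact when the coupling is spread over infinitely many degrees of freedom. The leading corrections were studied in \cite{Makri,HC}. Fantechi and Merkli \cite{FM} proved convergence at each fixed time for reservoirs of identical components.

The closest quantitative result known to us is due to Chen and Cai \cite{CC}. They replace each bosonic mode by $q$ two-level copies and bound the error in trace norm by $4q^{-1}\sum_n\beta_n^4$, where $\beta_n$ is the time-integrated coupling of mode $n$. For constant couplings of order $N^{-1/2}$, this bound is of order $t^4/N$ and reaches times of order $N^{1/4}$. We show here that the true order of the error is $t^{5/2}/N$. We first derive the upper bound for one reservoir (Theorem 1), and then a matching lower bound for a general reservoir of the form (\ref{ham}) (Theorem 2).

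The system of interest is arbitrary, except that $\|X\|\le1$. It may be driven and may contain ancillas, so intermediate measurements and feedback are included. In the interaction picture it is specified by a piecewise strongly continuous family of self-adjoint operators $X(s)$ with $\|X(s)\|\le 1$, and we allow every such family. At $s=0$ the system is uncorrelated with the spins. The spins are independent, each in a state diagonal in $\sigma_z$ with polarization $m_k=-\mean{\sigma_{zk}}$. We measure the error by
\begin{equation}
D(t)=\sup\big\|\rho_{\rm spins}(t)-\rho_{\rm osc}(t)\big\|_1 .
\end{equation}
Here the two reduced states are produced by (\ref{ham}) and by the oscillator bath (\ref{corr}), and the supremum is over all systems and initial states.

For the upper bound we take $0<\beta\le\infty$ and assume that $J\ge0$ vanishes for $\omega\ge1$ and that
\begin{equation}
|C(s)|\le \frac{M}{(1+|s|)^2},\qquad M\ge1 .
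\label{decay}
\end{equation}
Write $C(s)=\int_{\mathbb R}S(\omega)e^{-i\omega s}d\omega$, with $S(\omega)=J(|\omega|)/(1+e^{-\beta\omega})$, and put $\tilde S(\omega)=S(-\omega)$. By (\ref{decay}) we may take $S$ continuous, and $J=S+\tilde S\le 2M/\pi$.

Condition (\ref{decay}) holds for (\ref{ohm}) whenever $f$ is even, twice continuously differentiable and supported in $[-1,1]$. In that case $S=(\eta/\pi)f(\omega)\,\omega/(1-e^{-\beta\omega})$. The last factor is convex, has slope between $0$ and $1$, and is at most $1+1/\beta$ on $[-1,1]$. Hence $S$ and $S''$ have total mass at most $c_f\,\eta(1+1/\beta)$, with $c_f$ depending only on $f$. So $M$ can be chosen uniformly as $\beta\to\infty$.

The reservoir we use is
\begin{equation}
\omega_k=\frac{k-\frac12}{N},\qquad g_k^2=\frac{J(\omega_k)}{N},\qquad m_k=\tanh\frac{\beta\omega_k}{2}.
\label{design}
\end{equation}
Until Theorem 1, $c$ denotes absolute constants and $t\ge1$. Since $D\le2$, we may assume
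\begin{equation}
M^2t^{5/2}/N\le 1/64 .
\label{small}
\end{equation}

We treat influence functionals as power series in the two paths. Let $\Delta_n=\{t>s_1>\dots>s_n>0\}$, $x_+=x$ and $x_-=-y$, and consider
\begin{equation}
A[x,y]=\sum_{n\ge0}i^n\!\!\sum_{\alpha\in\{\pm\}^n}\int_{\Delta_n}\!A_n(s,\alpha)\prod_{j=1}^n x_{\alpha_j}(s_j)\,ds,
\qquad
\|A\|=\sum_{n,\alpha}\int_{\Delta_n}|A_n|\,ds .
\end{equation}
These series form a commutative Banach algebra, because a product of two ordered integrals is a sum over the interleavings of their times. Each series defines a map $\Phi[A]$ on operators of the system. In it, $x(s)$ becomes left multiplication by $X(s)$, $y(s)$ becomes right multiplication, and the earliest factor acts first.

The influence functional $F$ of a reservoir is such a series, and the Dyson expansion shows that $\Phi[F]$ is the reduced dynamics. The kernel $F_n$ is the mean of a product of $n$ forces in contour order. The forces with $\alpha_j=-$ come first, by increasing time, followed by those with $\alpha_j=+$, by decreasing time. The latest force has the same position for both values of $\alpha_1$, so $F_n$ does not depend on $\alpha_1$. Independent reservoirs multiply their functionals. For the oscillators $F_{\rm osc}=e^W$, where $W$ is quadratic with kernel given by $C$.

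Now let $F$ belong to any reservoir of spins and oscillators, and let $U(s)$ be the full propagator in the interaction picture. By purification, the total initial state is a vector $\psi$, and we write $\mean{Y}=\langle\psi,Y\psi\rangle$. For a self-adjoint observable $Q$ of the system with $\|Q\|\le1$, set
\[
Q_t=U(t)^\dagger QU(t),\qquad X_s=U(s)^\dagger X(s)U(s).
\]
Then
\begin{equation}
\Tr\big(Q\,\Phi[AF]\rho\big)=\sum_{n,\alpha}i^n\alpha_1\cdots\alpha_n\int_{\Delta_n}A_n(s,\alpha)\mean{L\,Q_t\,R}ds .
\label{insert}
\end{equation}
Here $L$ and $R$ are the products, in contour order, of the $X_{s_j}$ with $\alpha_j=-$ and with $\alpha_j=+$. To check (\ref{insert}), expand the propagators between the insertions in their Dyson series; this reproduces the product $AF$. In particular,
\begin{equation}
\big|\Tr\big(Q\,\Phi[AF]\rho\big)\big|\le\|A\| .
\label{crude}
\end{equation}

We next carry out the averages over the spins. Odd moments vanish, and for a spin in (\ref{design}) with splitting $\omega$,
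\begin{equation}
g^{2l}\mean{\sigma_x(r_1)\cdots\sigma_x(r_{2l})}=N^{-l}(S+\tilde S)^{l-1}\big(Se^{-i\omega\Lambda}+\tilde Se^{i\omega\Lambda}\big),
\label{moment}
\end{equation}
where $\Lambda=r_1-r_2+\dots-r_{2l}$. The functional $F_k$ of spin $k$ satisfies $\|F_k-1\|\le\cosh(2g_kt)-1<1$ by (\ref{small}), so it has a logarithm. Write
\[
\sum_k\log F_k=\sum_{n\ge1}W_{2n},
\]
with $W_{2n}$ of degree $2n$. The kernel of $W_{2n}$ is the usual cumulant, summed over $k$. It is a sum over partitions of the $2n$ times into $p$ even blocks, each contributing $(-1)^{p-1}(p-1)!$ times a product of moments (\ref{moment}). The weights $(p-1)!$ add up to $(2n)!$ times the coefficient of $\zeta^{2n}$ in $-\log(2-\cosh\zeta)$. This is at most $(2n)!$, because the coefficients are nonnegative and $-\log(2-\cosh1)<1$.

Each product of moments is even in $\omega$. It expands into $2^n$ terms $N^{-n}\Pi(\omega)e^{-i\omega\,\epsilon\cdot s}$, where $\Pi$ is a product of $n$ factors $S$ or $\tilde S$, and the signs $\epsilon_j=\pm1$ add up to zero. The sum over $k$ is therefore half the sum over $\omega\in(\mathbb Z+\frac12)/N$. Poisson summation turns each term into $\frac12N^{1-n}K^{\rm per}(\epsilon\cdot s)$, with
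\begin{equation}
K^{\rm per}(r)=\sum_{l\in\mathbb Z}(-1)^lK(r+2\pi Nl),\qquad K(r)=\int\Pi(\omega)e^{-i\omega r}d\omega .
\label{per}
\end{equation}
The function $K$ is $(2\pi)^{1-n}$ times a convolution of $n$ factors $C$ or $\bar C$, so $\int|K|\le(2M)^n$. We integrate first over $s_1$, whose range is shorter than $2\pi N$, and obtain
\begin{equation}
\|W_{2n}\|\le 4^n\,(2n)!\;2^n\,\frac{N^{1-n}}{2}\,(2M)^n\frac{t^{2n-1}}{(2n-1)!}
=\frac{nN}{t}\Big(\frac{16Mt^2}{N}\Big)^{n}.
\label{cum}
\end{equation}
For $n=1$, the term $l=0$ in (\ref{per}) gives exactly $W$. Using (\ref{decay}) and (\ref{small}), we find
\begin{equation}
\|W_2-W\|\le 4t\int_{|r|\ge2\pi N-t}|C|\,dr\le \frac{cMt}{N},\qquad
\sum_{n\ge3}n\|W_{2n}\|\le \frac{cM^3t^5}{N^2}.
\label{easy}
\end{equation}
Both quantities are at most $cM^2t^{5/2}/N$.

To compare the two reservoirs we adapt the interpolation and Gaussian integration by parts that are familiar in probability theory \cite{NP}. For $0\le\theta\le1$, put $\gamma=1-\theta$ and
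\begin{equation}
F_\theta=\exp\Big(\gamma W+\sum_{n\ge1}\theta^nW_{2n}\Big).
\end{equation}
This is the functional of a physical reservoir, made of spins with couplings $\sqrt\theta\,g_k$ and oscillators with correlation $\gamma C$. We have
\begin{equation}
F_{\rm spins}-F_{\rm osc}=\int_0^1\Big(W_2-W+\sum_{n\ge2}n\theta^{n-1}W_{2n}\Big)F_\theta\,d\theta .
\label{path}
\end{equation}
Equations (\ref{crude}) and (\ref{easy}) control every term except $W_4$. For that term (\ref{cum}) gives only $t^3/N$. We shall gain a factor $\sqrt t$ from the noise of the oscillators present in $F_\theta$.

Apply (\ref{insert}) to $W_4F_\theta$. The kernel does not depend on $\alpha_1$, so the sum over $\alpha_1$ produces a commutator. The result is $1/N$ times a fixed finite linear combination of integrals
\begin{equation}
I=\int_{\Delta_4}K(s_1-u)\mean{L\;i[Q_t,X_{s_1}]\;R}ds .
\label{I}
\end{equation}
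Now $L$ and $R$ share the three factors $X_{s_2},X_{s_3},X_{s_4}$, and $2\pi K$ is one of $C*C$, $C*\bar C$, $\bar C*\bar C$. In particular $|K(r)|\le cM^2(1+|r|)^{-2}$. We have replaced $K^{\rm per}$ by $K$. Since $|\epsilon\cdot s|\le2t$, this changes $I$ by at most $cM^2t^3/N\le cM^2t^2$.

Because the signs $\epsilon_j$ add up to zero, the time $u$ is one of
\begin{equation}
s_3+s_4-s_2,\qquad s_2-d,\qquad s_2+d,\qquad\text{where } d=s_3-s_4>0 .
\end{equation}
Let $h(d)=\int_{|r|\ge d}|K|\,dr\le cM^2/(1+d)$. Then
\begin{equation}
\int h(d)\,ds_2\,ds_3\,ds_4\le cM^2t^2\log(1+t)\le cM^2t^{5/2}.
\label{tail}
\end{equation}
For the first two values of $u$ we have $s_1-u\ge d$, so $|I|$ is at most twice the integral in (\ref{tail}). It remains to treat $u=s_2+d$, which is the timing of a stimulated echo \cite{Hahn}.

The echo terms have the following property: \emph{if $L$ or $R$ is empty, then $2\pi K=C*\bar C$}. Indeed, the contour order is then $s_1,s_2,s_3,s_4$ or its reverse, and the echo has $\epsilon=\pm(1,-1,-1,1)$. The four-point moment gives $\epsilon=\pm(1,-1,1,-1)$, and the pairing $(14)(23)$ gives $\epsilon_1=-\epsilon_4$, so neither contributes. In the pairings $(12)(34)$ and $(13)(24)$, the echo comes from the cross terms of (\ref{moment}), which carry $S\tilde S$.

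It follows that in every echo term either $K$ has a factor $C$ and $R$ is nonempty, or $K$ has a factor $\bar C$ and $L$ is nonempty. Complex conjugation of (\ref{I}) exchanges these two cases. We may therefore assume
\begin{equation}
2\pi K=C*C^\sharp,\qquad C^\sharp\in\{C,\bar C\},\qquad R\ \text{nonempty}.
\end{equation}

Represent the oscillators by the vacuum of modes with frequencies of both signs \cite{Tama}. Their force is $B(s)=a(s)+a^\dagger(s)$, with $[a(s),a^\dagger(s')]=\gamma C(s-s')$ and $a(s)\psi=0$. For $\gamma>0$ define the creation operator
\begin{equation}
A_u^\dagger=\frac1{2\pi\gamma}\int C^\sharp(v-u)\,a^\dagger(v)\,dv .
\end{equation}
It satisfies
\begin{equation}
[B(s),A^\dagger_u]=K(s-u),\qquad [A_u,A^\dagger_{u'}]=\gamma^{-1}G(u-u').
\label{ccr}
\end{equation}
Here $G$ is $(2\pi)^{-2}$ times a convolution of three factors $C$ or $\bar C$, so $G(0)+\int|G|\le cM^3$.

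Conjugation by a Weyl operator shifts $B(s)$ by a number. Differentiating the shifted propagator gives
\[
[U(r),A_u^\dagger]=iU(r)\int_0^rK(s-u)X_s\,ds .
\]
The commutators of $U(r)$ with the Hermitian and anti-Hermitian parts of $A_u^\dagger$ are bounded for the same reason. Hence $U(r)$ and its inverse preserve the domains needed below. We obtain
\begin{equation}
[Q_t,A_u^\dagger]=\int_0^tK(s-u)\,i[Q_t,X_s]\,ds,
\qquad
\big\|[X_r,A_u^\dagger]\big\|\le2h(u-r)\quad(r\le u).
\label{comm}
\end{equation}

By (\ref{comm}), the integral over $s_1\in(s_2,t)$ in (\ref{I}) may be replaced by $[Q_t,A_u^\dagger]$, with an error of at most $2h(d)$. We then commute $A_u^\dagger$ outwards through $L$ and $R$, with a further error of at most $6h(d)$. On the left it annihilates $\langle\psi|$. By (\ref{tail}),
\begin{equation}
\Big|I-\int\big\langle\psi,LQ_tR\,A_u^\dagger\psi\big\rangle\,ds_2\,ds_3\,ds_4\Big|\le cM^2t^{5/2}.
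\label{ibp}
\end{equation}

Choose a factor $X_{s_j}$ of $R$ and fix the other two times. Since $L$ does not depend on $s_j$, the integral over $s_j$ in (\ref{ibp}) is bounded by the norm of
\begin{equation}
\Psi=\int R\,A_u^\dagger\psi\;ds_j .
\end{equation}
The terms of $\Psi$ are nearly orthogonal, as in the quantum It\^o isometry \cite{HP}. To see this, take two values of $s_j$, mark the second with a prime, and suppose $u\le u'$. The operator $Y=R^\dagger R'$ has at most six factors, all at times no later than $s_2'=u'-d'$. Commuting $A_{u'}^\dagger$ through $Y$ and using (\ref{ccr}) and (\ref{comm}), we get
\begin{equation}
\big|\big\langle A_u^\dagger\psi,\,YA_{u'}^\dagger\psi\big\rangle\big|\le\gamma^{-1}|G(u-u')|+12\,h(d')\sqrt{G(0)/\gamma}.
\end{equation}
Since $du/ds_j=\pm1$, this yields
\begin{equation}
\|\Psi\|^2\le \frac{cM^3t}{\gamma}+\frac{cM^{3/2}}{\sqrt\gamma}\iint_{u\le u'}h(d')\,du\,du' .
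\end{equation}

There are two cases.

(i) If $j=3$ or $4$, then $s_2$ is fixed and $u'-u=d'-d$. The double integral is at most $\int_0^t d'\,h(d')\,dd'\le cM^2t$. Hence $\|\Psi\|\le cM^2\sqrt{t/\gamma}$.

(ii) If $j=2$, then $d'=d$ is fixed and the double integral is at most $t^2h(d)$. Hence $\|\Psi\|\le cM^2\gamma^{-1/2}\big(\sqrt t+t/\sqrt{1+d}\,\big)$.

In both cases, integration over the two remaining times gives
\begin{equation}
|I|\le cM^2\,\gamma^{-1/2}\,t^{5/2}.
\end{equation}
The factor $\gamma^{-1/2}=(1-\theta)^{-1/2}$ is integrable in (\ref{path}). Taking the supremum over $Q$ and over the systems, we have proved the following.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $0<\beta\le\infty$, let $J\ge0$ vanish for $\omega\ge1$, and assume (\ref{decay}). There is an absolute constant $c$ such that the reservoir (\ref{design}) satisfies, for all $N\ge1$ and $t\ge1$,}
\begin{equation}
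D(t)\le c\,M^2\,\frac{t^{5/2}}{N}.
\end{equation}

We now ask whether some other reservoir could do better. For this part we drop (\ref{decay}). We assume only that $0\le J\le J_1$, that $J$ vanishes for $\omega\ge1$, and that $J\ge J_0>0$ on an interval $[\omega_-,\omega_+]\subset(0,1)$. Fix $\Omega\ge1$ and consider any reservoir (\ref{ham}) with
\begin{equation}
0\le\omega_k\le\Omega,\qquad 0\le m_k\le1,\qquad g_k\ \text{arbitrary}.
\label{class}
\end{equation}
Constants may now depend on $J$, $\beta$ and $\Omega$, but not on the reservoir or on $t$. We take $t$ large, write $D=D(t)$, and suppose $D\le\frac14$.

As test system we use a qubit with $X(s)={\rm diag}(x(s),y(s))$, where the paths are piecewise constant with values in $\{0,\pm1\}$. One may picture a particle moved among three positions under the control of the qubit. Starting from an equal superposition, the final off-diagonal element is $F[x,y]/2$. Hence
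\begin{equation}
\big|F_{\rm spins}[x,y]-F_{\rm osc}[x,y]\big|\le D .
\label{test}
\end{equation}

Along a path $q$, spin $k$ evolves with a matrix of the form
\begin{equation}
U_k[q]=\begin{pmatrix}\mu&-\bar\nu\\ \nu&\bar\mu\end{pmatrix}\in SU(2).
\end{equation}
Its transition probability is $P_k(q)=|\nu|^2$, and its functional is $F_k[x,y]=\mean{U_k[y]^\dagger U_k[x]}$. Delaying the path, $q_v(s)=q(s-v)$, conjugates $U_k$ by $e^{i\omega_kv\sigma_z/2}$. This multiplies $\nu$ by $e^{-i\omega_kv}$, and therefore
\begin{equation}
F_{\rm spins}[q_v,q]=\prod_k\big(1+P_k(q)\,z_k\big),\qquad z_k=\cos\omega_kv-1+im_k\sin\omega_kv .
\end{equation}
This is the characteristic function of the work done on the reservoir, read out by the interferometric scheme of \cite{Dorner,Mazzola}. To lowest order $P_k=g_k^2|\hat q(\omega_k)|^2$, with $\hat q(\omega)=\int q(s)e^{i\omega s}ds$. For the oscillators we thus have
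\begin{equation}
F_{\rm osc}[q_v,q]=\exp\int_0^1J\,|\hat q|^2z\,d\omega,\qquad z=\cos\omega v-1+i\tanh\frac{\beta\omega}2\sin\omega v .
\end{equation}

Let $q$ be supported in $[0,t-1]$, so that $\int_0^1J|\hat q|^2d\omega\le\pi J_1t$, and set
\begin{equation}
\delta=\frac{1}{20\,\Omega\sqrt{(1+\pi J_1)\,t}} .
\end{equation}
For $0\le v\le\delta$ we have $|z_k|\le\frac1{20}$, $0\le\im z_k\le\omega_kv$ and $|F_{\rm osc}|\ge0.99$. By (\ref{test}), the ratio $F_{\rm spins}/F_{\rm osc}$ stays within $1.01D$ of $1$. Following its logarithm continuously from $v=0$ gives
\begin{equation}
\Big|\sum_k\Log\big(1+P_k(q)z_k\big)-\int_0^1J|\hat q|^2z\,d\omega\Big|\le2D,
\label{log}
\end{equation}
where $\Log$ is the principal branch. From now on $v=\delta$.

The first consequence of (\ref{log}) is that the spins can hardly be saturated. Let $q$ be supported in $[0,T]$, with $T=(t-1)/2$, and repeat it with either sign, $q^\pm=q\pm q_T$. For the oscillators, $|\hat q^+|^2+|\hat q^-|^2=4|\hat q|^2$. For a spin, the lower left entry of $U_k[q^\pm]$ is $\nu(\bar\mu\pm\mu e^{-i\omega_kT})$. Writing $P=P_k(q)$ and $P^\pm=P_k(q^\pm)$, we obtain the exact identity
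\begin{equation}
P^++P^-=4P-4P^2 .
\label{double}
\end{equation}

The power series of the logarithm, together with $|\im\zeta^j|\le j|\zeta|^{j-1}|\im\zeta|$, gives
\[
|\im(\Log(1+\zeta)-\zeta)|\le\frac{|\im\zeta|\,|\zeta|}{1-|\zeta|}.
\]
Since $(P^+)^2+(P^-)^2\le16P^2$, it follows from (\ref{double}) that
\begin{multline}
\im\big[\Log(1+P^+z_k)+\Log(1+P^-z_k)-4\Log(1+Pz_k)\big]\\
\le\Big(-4+\frac{20}{19}\Big)P^2\im z_k\le-2P^2\im z_k .
\end{multline}
We add the expressions in (\ref{log}) for $q^+$ and $q^-$ and subtract four times the one for $q$. The oscillator terms cancel, leaving
\begin{equation}
\sum_kP_k(q)^2\im z_k\le6D .
\label{sat}
\end{equation}

The second consequence is that the spins must absorb from a resonant drive. Let $\chi$ be the indicator function of $[0,w]$, with $w=\min\{1,1/(\pi J_1)\}$. Consider the pulse trains
\begin{equation}
q(s)=\sum_{j=0}^{n-1}\chi(s-j\tau),\qquad
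\tau\in{\cal I}=\Big[\frac{2\pi}{\omega_+},\frac{2\pi}{\omega_-}\Big],\qquad
n=\Big\lfloor \frac{T\omega_-}{2\pi}\Big\rfloor .
\label{train}
\end{equation}
They are supported in $[0,T]$, and $n$ is of order $t$. Their spectrum is
\[
|\hat q|^2=|\hat\chi|^2\,\frac{\sin^2(n\omega\tau/2)}{\sin^2(\omega\tau/2)} .
\]
This exceeds $w^2n^2/2$ on the part of $[\omega_-,\omega_+]$ within $1/(n\tau)$ of $2\pi/\tau$, which has length at least $1/(n\tau)$ for large $t$. Hence $\int J|\hat q|^2\im z\,d\omega$ is at least a positive constant times $\delta n$, which is of order $\sqrt t$. We also have $\im\Log(1+Pz_k)\le2P\im z_k$. For large $t$, (\ref{log}) therefore gives
\begin{equation}
\sum_kP_k(q)\im z_k\ge c_1\,\delta n\qquad\text{for all }\tau\in{\cal I},
\label{absorb}
\end{equation}
with $c_1>0$.

We show next that much of this absorption is due to spins close to resonance. Let $\mu_k$ and $p_k=1-|\mu_k|^2$ refer to the single pulse $\chi$. Then
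\[
|F_k[\chi,0]|\le|\mu_k|\le e^{-p_k/2},\qquad
|F_{\rm osc}[\chi,0]|=\exp\Big(-\frac12\int J|\hat\chi|^2d\omega\Big)\ge e^{-1/2}.
\]
By (\ref{test}) and $D\le\frac14$,
\begin{equation}
\sum_kp_k\le3 .
\label{sump}
\end{equation}

Up to a diagonal unitary, the propagator of spin $k$ under (\ref{train}) is the $n$th power of $e^{-i\omega_k\tau\sigma_z/2}U_k[\chi]$. Half the trace of this matrix is $\cos\vartheta=|\mu_k|\cos\varphi_k$, where $\varphi_k=\omega_k\tau/2-\arg\mu_k$. The formula for the powers of an $SU(2)$ matrix gives, at any coupling strength,
\begin{equation}
P_k(q)=p_k\frac{\sin^2n\vartheta}{\sin^2\vartheta}\le\frac{p_k}{\sin^2\varphi_k}.
\label{offres}
\end{equation}

Call the pair $(k,\tau)$ resonant if $|\sin\varphi_k|\le\ell/n$, where the constant $\ell$ is chosen below. As $\tau$ runs over ${\cal I}$, the angle $\varphi_k$ covers a bounded number of periods $\pi$, and $\im z_k\,d\tau\le2\delta\,d\varphi_k$. In one period the resonant angles have measure at most $\pi\ell/n$. The integral of $1/\sin^2\varphi$ over the other angles is at most $2n/\ell$. With (\ref{sump}) and (\ref{offres}), this gives
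\begin{equation}
\sum_k\int_{\rm nonres}P_k\im z_k\,d\tau\le\frac{c_2\,\delta n}{\ell},\qquad
\sum_k\int_{\rm res}\im z_k\,d\tau\le\frac{c_3\,\delta\ell N}{n}.
\label{split}
\end{equation}

Take $\ell=2c_2/(c_1|{\cal I}|)$. Integrating (\ref{absorb}) over ${\cal I}$, we see that the resonant pairs contribute at least $c_1\delta n|{\cal I}|/2$. The Cauchy--Schwarz inequality, with (\ref{sat}) and (\ref{split}), now yields
\begin{equation}
\Big(\frac{c_1\delta n|{\cal I}|}{2}\Big)^2
\le\Big(\sum_k\int_{\rm res}\im z_k\,d\tau\Big)\Big(\sum_k\int_{\cal I}P_k^2\im z_k\,d\tau\Big)
\le\frac{c_3\,\delta\ell N}{n}\,6D|{\cal I}| .
\end{equation}
Thus $D$ is at least a positive constant times $\delta n^3/N$. Since $\delta$ is of order $t^{-1/2}$ and $n$ is of order $t$, we have proved the converse.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $0<\beta\le\infty$ and $\Omega\ge1$. Let $J\ge0$ be bounded, vanish for $\omega\ge1$, and be bounded away from zero on some interval. There are $c'>0$ and $t_0$, depending only on $J$, $\beta$ and $\Omega$, such that every reservoir of $N$ two-level systems obeying (\ref{class}) satisfies}
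\begin{equation}
D(t)\ge\min\Big\{\frac14,\;c'\,\frac{t^{5/2}}{N}\Big\}\qquad(t\ge t_0).
\end{equation}

Both theorems apply to (\ref{ohm}) with a smooth cut-off, at every temperature. Let $N_\varepsilon(t)$ be the least size of a reservoir obeying (\ref{class}) with $D(t)\le\varepsilon$. For $0<\varepsilon<\frac14$ and $t\ge\max\{1,t_0\}$,
\begin{equation}
c'\,\frac{t^{5/2}}{\varepsilon}\le N_\varepsilon(t)\le\Big\lceil cM^2\,\frac{t^{5/2}}{\varepsilon}\Big\rceil .
\end{equation}
The prescription of \cite{CCO} therefore holds, beyond perturbation theory, for $t\ll N^{2/5}$. Its simplest discretization (\ref{design}) is optimal up to a constant factor. The exponent has a simple interpretation. A resonant drive depletes the response of the spins by a fraction $t^2/N$, and in time $t$ the force can be measured with relative precision $t^{-1/2}$.

These results concern the worst case over driven systems with bounded coupling, which includes a particle confined to an interval. A particular undriven system may follow the oscillator bath for much longer, and we have not treated an unbounded $X$. A sharp cut-off is covered by Theorem 2 but not by Theorem 1. Theorem 2 does not cover inverted populations, or time-dependent couplings $g_k$ such as those of \cite{CC}. With either resource a smaller reservoir may suffice.

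\end{document}
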